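\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pf}[1][]{\noindent{\bf Proof#1.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Convexity and exact asymptotics of a free boundary driven by a line of fast diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A free boundary travels in a half plane of diffusivity $d$, bordered by a line of diffusivity $D$. Caffarelli and Roquejoffre proved that, for large $D$, it has an asymptotic direction, and asked about its turning points and its convexity. For both of their models, and for every $D$ at which a wave exists, we prove that the wave is unique and that its free boundary is strictly convex. We find the exact rate at which it approaches its asymptote; this corrects the rate stated earlier. Waves exist only if $D>2d$. As $D\to+\infty$, their velocity is equivalent to $d(8\mu D)^{1/5}$ in the model with one species, and to $d(D/\mu)^{1/8}$ in the model with two species.
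\end{abstract}

\section{Introduction}
\subsection{Model and question}
Let $H=\{(x,y):y<0\}$ be the field, and $\{y=0\}$ the road. Given $d,D,\mu>0$, the \emph{one species model} of \cite{CR1,CR2} asks for $c>0$ and $u\geq0$ such that
\begin{equation}\label{one}
\left\{\begin{array}{rl}
-d\Delta u+cu_x=0&\hbox{in }H\cap\{u>0\},\\
|\nabla u|=1&\hbox{on }\Gamma=H\cap\partial\{u>0\},\\
-Du_{xx}+cu_x+u_y/\mu=0&\hbox{on }\{y=0,\ u>0\}.
\end{array}\right.
\end{equation}
In the \emph{two species model}, a function $v(x,y)$ solves the first two lines of \eqref{one} and is coupled to a function $u(x)$ by\footnote{The first exchange term is printed as $u/\mu-v$ in \cite{CR2}. It must be $\mu u-v$ for the limit state $(1/\mu,1)$ to be a solution.}
\begin{equation}\label{two}
-Du''+cu'+\mu u-v=0\ \hbox{ on }\{y=0\},\qquad v_y=\mu u-v\ \hbox{ on }\{y=0,\ v>0\}.
\end{equation}
In both cases the density in the field tends to $1$ as $x\to-\infty$, uniformly in $y$. The plane wave $(1-e^x)^+$ has velocity $d$. We ask what $\Gamma$ looks like, and how it depends on $D$.

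We treat the two models together. Set $k=c/d$, $\cL=-\Delta+k\partial_x$, and
$$
\begin{array}{llll}
\hbox{one species:}&w=1-u,&V=w(\cdot,0),&(A,m,h)=(\mu D,\mu d,0),\\
\hbox{two species:}&w=1-v,&V=1-\mu u,&(A,m,h)=(D/\mu,d/\mu,1).
\end{array}
$$
Put the point $O$ where $\Gamma$ meets the road at the origin, and let $\cR=\{x<0,\ y=0\}$ and $\Omega=H\cap\{w<1\}$. The equations become
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\cL w=0\ \hbox{ in }\Omega,&w=|\nabla w|=1\ \hbox{ on }\Gamma,\\
V=w+hw_y\ \hbox{ on }\cR,\qquad&AV''-mkV'=w_y\ \hbox{ on }\cR.
\end{array}\right.
\end{equation}
The function $V$ is $C^1$ on $\RR$. For $x\geq0$ it equals $1$ if $h=0$. If $h=1$ it equals $1-\lambda e^{-\varrho x}$, where $\varrho>0$ and $A\varrho^2+mk\varrho=1$.

A \emph{wave} is a solution of \eqref{sys}, with $0<w,V\leq1$, that has the following properties.
\begin{itemize}
\item[(W1)] $\Omega=\{y<0,\ x<\varphi(y)\}$, with $\varphi$ smooth on $(-\infty,0)$ and $\varphi(0^-)=0$. The function $w$ is Lipschitz in $\overline H$ and smooth in $\overline\Omega\setminus\{O\}$, and $w_x>0$ in $\Omega$.
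\item[(W2)] $w$ and $V$ tend to $0$ as $x\to-\infty$, uniformly in $y$.
\item[(W3)] As $X\to O$ in $\Omega$, $\nabla w(X)$ tends to $(0,-1)$ if $h=0$, and to $(\sqrt{1-\lambda^2},-\lambda)$, with $0<\lambda<1$, if $h=1$.
\end{itemize}
For large $D$, Caffarelli and Roquejoffre \cite[Theorems 1.1, 1.2]{CR2} construct solutions with (W1) and (W2). Their free boundary reaches $O$ along a parabola tangent to the road if $h=0$, and with a finite nonzero slope if $h=1$. This implies (W3). Indeed, the blow-ups of $1-w$ at the scale of the local width of $\Omega$ are Lipschitz harmonic functions in a strip ($h=0$) or an acute sector ($h=1$). They vanish on one side and have constant Dirichlet, respectively Neumann, data on the other, so they are affine. Flat free boundaries being $C^{1,\alpha}$ \cite[Theorem 1.1]{DS}, the gradients converge.

\subsection{Results}
No assumption is made on $d,D,\mu$ in the first two theorems. All three hold for both models.

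\begin{thm}[Global shape]\label{tA}
Suppose that a wave exists. Then $D>2d$, $c\geq d$, and the wave, velocity included, is unique. The function $\varphi$ is strictly convex, and
$$
\lim_{y\to-\infty}\varphi'(y)=-\cot\alpha,\qquad\hbox{where }\ \sin\alpha=d/c,\quad 0<\alpha\leq\pi/2.
$$
In particular, if $c>d$, then $\Gamma$ has exactly one turning point.
\end{thm}

As $D>d$, there is a unique couple $a,\beta>0$ such that
\begin{equation}\label{disp}
a^2+\beta^2=ka,\qquad Aa^2-mka=\frac{\beta}{1+h\beta}.
\end{equation}
Define $\gamma\in(0,\pi/2)$ by $\tan\gamma=a/\beta$. We write $f\asymp g$ when $f/g$ stays between two positive constants.

\begin{thm}[Exact rate]\label{tB}
For any wave we have $\gamma\leq\alpha$ and, as $y\to-\infty$,
$$
\varphi'(y)+\cot\alpha\ \asymp\ |y|^{-q}e^{\omega y},\qquad
(\omega,q)=\left\{\begin{array}{ll}
(\beta-a\cot\alpha,\ 0)&\hbox{if }\gamma<\alpha/2,\\[1mm]
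\bigl(\frac1{2(1+\cos\alpha)},\ \frac12\bigr)&\hbox{if }\gamma=\alpha/2,\\[1mm]
\bigl(\frac1{2(1+\cos\alpha)},\ \frac32\bigr)&\hbox{if }\gamma>\alpha/2.
\end{array}\right.
$$
\end{thm}

\begin{thm}[Large diffusion]\label{tC}
Fix $d$ and $\mu$, and consider waves with $D\to+\infty$. Then $\gamma/\alpha\to0$, and
$$
\begin{array}{lll}
c\sim d\,(8\mu D)^{1/5},&\quad\omega\sim2\,(8\mu D)^{-1/5}&\quad\hbox{with one species},\\[1mm]
c\sim d\,(D/\mu)^{1/8},&\quad\omega\sim(D/\mu)^{-1/4}&\quad\hbox{with two species}.
\end{array}
$$
\end{thm}

\subsection{Earlier work, comments, organisation of the paper}
The main result of \cite{CR2}, Theorem 1.3 there, gives the limit of $\varphi'$ for large $D$. (We follow the numbering of the arXiv version.) Its proof rests on the classification of entire solutions by Hamel and Monneau \cite{HM}, which we do not need. Turning points and convexity are left open in \cite{CR2}. Uniqueness is raised, for the problem in a strip, in \cite[Remark 1]{CR1}.

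As for the velocity, \cite{CR2} shows that $c\to+\infty$ and $c=O(\sqrt D)$. A study of the limit $D\to+\infty$ is announced there and in \cite{CRT}; to our knowledge it has not appeared. The order $\sqrt D$ is the true one for a Fisher-KPP reaction (Berestycki, Roquejoffre and Rossi \cite{BRR}) and for an ignition reaction in a strip (Dietrich \cite{Di}). By Theorem \ref{tC}, it is not the true one here, and the two models differ. The value $D=2d$ is the threshold for speed-up in \cite{BRR}; here it comes from an energy identity.

Two statements of \cite{CR2} have to be amended. Theorem 1.4 there, written for $d=1$ and $\alpha<\pi/2$, allows every exponent below $\frac12c\sin\alpha=\frac12$. The true exponent is at most $1/(2+2\cos\alpha)<\frac12$, and it tends to $0$ as $D\to+\infty$. Next, the existence theorems are stated without the largeness of $D$ that is assumed in their proof \cite[Section 3.2]{CR2}. They fail for $D\leq2d$.

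We prove no new existence result, and we do not determine which values $D>2d$ carry a wave. Our proofs use only (W1)--(W3).

Studying a free boundary through the curves where the gradient has a given direction is an idea of Acker \cite{A}; see also Lancaster \cite{L}. They work in annular domains with Dirichlet data. Here the direction of $\nabla w$ on the road is unknown, and it obeys no evident maximum principle there. Our main observation is that, for each direction, the road excludes the isolated nodal domains of \emph{one} of the two signs, and that either sign is enough. Exponential solutions are used as in \cite{BRR,CR2}, and the sliding method is that of \cite{BN}.

Section 2 collects the notations, and Section 3 proves convexity. Section 4 gives the asymptotic direction and the condition $D>2d$. Theorem \ref{tC} is proved in Section 5, Theorem \ref{tB} in Section 6, and uniqueness in Section 7.

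\section{Exponential solutions and basic identities}
By (W2), $x_*=\inf\varphi$ is finite, and by (W3) it is negative. We have $V'\geq0$: when $h=1$, $V$ is the convolution of $w(\cdot,0)$ with a positive kernel.

We use the maximum principle in unbounded subsets of $H$, for functions $\phi$ that are bounded above and satisfy $\cL\phi\leq0$ and $\limsup_{x\to-\infty}\phi\leq0$, uniformly in $y$. On the road, the condition $\phi\leq0$ may be replaced by $\phi+C\phi_y\leq0$ with $C>0$. It may also be replaced by the road inequalities
$$
\begin{array}{ll}
-A\Phi''+mk\Phi'+\phi_y\leq0,\quad\phi=\Phi&\quad(h=0),\\
-A\Phi''+mk\Phi'+\Phi-\phi\leq0,\quad\phi+\phi_y\leq\Phi&\quad(h=1),
\end{array}
$$
with $\Phi\leq0$ at the ends of its interval. To prove it, cut the domain at $x=x_0$, far to the left, and subtract a small multiple of the supersolution $1+y^2+3(x-x_0)/k$.

For $t\in\RR$ set
$$
\xi(t)=(\xi_1,\xi_2)=\frac k{1+t^2}(1,t),\qquad\tilde t=\frac t{1+h\xi_2},\qquad G(t)=A\xi_1-mk-\tilde t .
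$$
If $1+h\xi_2\leq0$, which requires $h=1$ and $t<0$, we set $G(t)=1$ instead. We have $\cL e^{\xi(t)\cdot X}=0$. On $(0,+\infty)$, $G$ decreases from $(A-m)k$ to $-\infty$. So, if $A>m$, it has one positive zero $t_r$, and $\xi_r:=\xi(t_r)$ is the solution $(a,\beta)$ of \eqref{disp}.

\begin{lm}\label{decay}
If $t>0$ and $G(t)<0$, then $w,\nabla w,V,V',V''$ are $O(e^{\xi_1(t)x})$ as $x\to-\infty$, uniformly in $y$.
\end{lm}
\pf The couple $(e^{\xi\cdot X},(1+h\xi_2)e^{\xi_1x})$ solves the field equation and the exchange condition. It gives the value $-\xi_1(1+h\xi_2)G(t)e^{\xi_1x}>0$ to the road operator. Adding a small multiple of $(e^{\xi_1x},e^{\xi_1x})$, we get a supersolution that is bounded below on $\{x=x_*\}$. A large multiple of it dominates $(w,V)$ in $\{x\leq x_*\}$. The derivatives are then bounded by the local Schauder estimates (see \cite{LT} for the road condition when $h=0$). \qed

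Let $X(s)$ be the point of $\Gamma$ at arclength $s$ from $O$. On $\Gamma$ write $\nabla w=\nu=(\cos\theta,\sin\theta)$, with $|\theta|<\pi/2$; this is the outer normal to $\Omega$. Then $X'=(\sin\theta,-\cos\theta)$ and $\varphi'=-\tan\theta$, so $\varphi$ is convex if and only if $\theta$ is nondecreasing in $s$. Differentiating $\nabla w=\nu$ gives $D^2w\,X'=-\theta'X'$. As $\Delta w=k\cos\theta$ on $\Gamma$, we obtain
\begin{equation}\label{hess}
D^2w\;\nu=(k\cos\theta+\theta')\,\nu\quad\hbox{on }\Gamma .
\end{equation}
In the sense of distributions in $H$, $\cL w$ is the length measure on $\Gamma$. In particular the length of $\Gamma$ in unit discs is bounded.

\section{Convexity}
\subsection{The directional derivatives}
Fix $t\neq0$, and let $z=w_y-tw_x$ in $\overline\Omega$. We only use values of $t$ such that $z(O)\neq0$; note that $z(O)<0$ if $t>0$. We have $\cL z=0$. On $\Gamma$, with $\theta_t=\arctan t$,
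\begin{equation}\label{zG}
z=\sqrt{1+t^2}\,\sin(\theta-\theta_t),\qquad\partial_\nu z=(k\cos\theta+\theta')z .
\end{equation}
On $\cR$ the field equation gives
\begin{equation}\label{zR}
z_y+tz_x=kw_x-(1+t^2)w_{xx}.
\end{equation}
If $h=0$, we insert $Aw_{xx}=(mk+t)w_x+z$ and find
\begin{equation}\label{r0}
z_y+tz_x+\frac{1+t^2}Az=\frac{1+t^2}AG(t)\,w_x .
\end{equation}
If $h=1$, we have $w_{xy}=V'-w_x$, hence $tw_{xx}=V'-w_x-z_x$, and \eqref{zR} becomes
\begin{equation}\label{r1}
z_y-\frac{z_x}t=\frac{1+t^2}t\bigl((1+\xi_2)w_x-V'\bigr).
\end{equation}
When $1+\xi_2\leq0$, the right side is nonnegative. When $1+\xi_2>0$, set $\tilde z=w_y-\tilde tV'$ on $\cR$. Use $\tilde z-z=\tilde t\,((1+\xi_2)w_x-V')$, $t-\tilde t=t\tilde t\xi_1$ and $AV''=(mk+\tilde t)V'+\tilde z$. With $C_t=(1+t^2)/(t\tilde t)>0$, we get
\begin{equation}\label{r2}
z_y-\frac{z_x}t=C_t(\tilde z-z),\qquad
t\tilde z_x+\tilde z-z+\frac{t\tilde t}A\tilde z=\frac{t\tilde t}AG(t)\,V' .
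\end{equation}

In this last case we glue the layer $(-\infty,0]\times[0,1]$ to $\overline\Omega$, and extend $z$ to it by $(1-y)z(x,0)+y\tilde z(x)$. Call $E$ the resulting set, call $(-\infty,0]\times\{1\}$ its \emph{top}, and set $\tilde O=(0,1)$. In the other cases, $E=\overline\Omega$, its top is $\overline\cR$, and $\tilde O=O$. In all cases $E$ is homeomorphic to a closed half plane, $z$ is continuous on $E$, and
\begin{equation}\label{end}
z(\tilde O)<0\quad\hbox{if }t>0\hbox{ or }G(t)<0 .
\end{equation}
This is clear for $h=0$. With the layer we have $z(\tilde O)=-\lambda(1+\varrho\tilde t)$. If this is nonnegative, then $\tilde t\leq-1/\varrho<-mk$, so that $t<0$ and $G(t)>0$.

\subsection{Nodal domains}
\begin{lm}\label{nodal}
Let $\sigma=\pm1$, and let $N$ be a component of $\{\sigma z>0\}$ in $E$ that meets $\Omega$ without containing it. The following cannot all hold:
\begin{itemize}
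\item[(a)] $N$ does not meet the top, or $\sigma G(t)\leq0$;
\item[(b)] $\tilde O\notin N$, and $O\notin N$ if $\sigma=-1$;
\item[(c)] $N\cap\Gamma$ is bounded, or else $t>0$ and $\theta\geq0$ on $N\cap\Gamma$ outside a bounded set.
\end{itemize}
\end{lm}
\pf Assume that they hold, and let $Z=\sigma z\un_N$. Then $\mathfrak m=-\cL Z$ is a nonnegative measure in $\Omega$. It is not zero, by the strong maximum principle. For small $\delta>0$ set
$$
\rho=k\sin\delta,\qquad\chi=e^{\rho(-x\sin\delta+y\cos\delta)},\qquad\hbox{so that}\quad\Delta\chi+k\chi_x=0 .
$$
Apply Green's formula to smooth convex functions of $Z$ that vanish near $0$ and converge to $Z$. With \eqref{zG}, this gives $\int_\Omega\chi\,d\mathfrak m\leq I_\Gamma+I_\cR$, where
$$
I_\Gamma=\int_\Gamma Z(\chi\theta'-\partial_\nu\chi)\,ds,\qquad
I_\cR=\int_{N\cap\cR}\chi\,(\sigma z_y-\rho\cos\delta\,Z)\,dx .
$$
The terms containing derivatives are understood after the integrations by parts below. A cut-off at infinity leaves no trace: $Z\chi$ is integrable by Lemma \ref{decay}, and $\chi$ is integrable on $\Gamma$. If $O\in N$, we also remove a small disc around $O$. The flux through its boundary tends to $0$, because $(-z_y,z_x-kz)$ is the gradient of $w_x+tw_y-kw$, which is continuous at $O$.

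On $\Gamma$ we have $Z\theta'=Y'$, where $Y=\sigma\sqrt{1+t^2}\,(1-\cos(\theta-\theta_t))\un_N$. Moreover $d\chi/ds=-\rho\cos(\theta-\delta)\chi$ and $\partial_\nu\chi=\rho\sin(\theta-\delta)\chi$. Integrating by parts,
$$
I_\Gamma=-Y(O)+\sigma\rho\sqrt{1+t^2}\int_{N\cap\Gamma}\chi\,\bigl(\cos(\theta-\delta)-\cos(\theta_t-\delta)\bigr)\,ds .
$$
By (b), $Y(O)\geq0$. A bounded part of $\Gamma$ contributes $O(\delta)$. On the rest, (c) gives $\theta>\theta_t>0$ if $\sigma=1$, and $0\leq\theta<\theta_t$ if $\sigma=-1$. In both cases the contribution is nonpositive once $2\delta\leq\theta_t$. So $I_\Gamma\leq o(1)$ as $\delta\to0$.

Let us turn to $I_\cR$. If there is no layer and $N$ meets $\cR$, then (a), together with \eqref{r0} or \eqref{r1}, gives $\sigma z_y\leq-tZ_x$ or $\sigma z_y\leq Z_x/t$ on $N\cap\cR$. As $Z(O)=0$, an integration by parts yields $I_\cR\leq o(1)$.

If there is a layer, let $I$ and $J$ be the sets of $x<0$ such that $(x,0)\in N$ and $(x,1)\in N$ respectively, and let $\tilde Z=\sigma\tilde z\un_J$. Since $z$ is affine across the layer, $\sigma\tilde z\leq\tilde Z$ on $I$ and $\sigma z\leq Z$ on $J$. So \eqref{r2} and (a) give, almost everywhere,
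$$
\un_I\,\sigma z_y\leq\frac{Z_x}t+C_t\un_I(\tilde Z-Z),\qquad\un_J(\tilde Z-Z)\leq-t\tilde Z_x .
$$
Now $\un_I(\tilde Z-Z)\leq\un_J(\tilde Z-Z)$, hence $\un_I\sigma z_y\leq(Z/t-C_tt\tilde Z)_x$. As $\tilde Z(0)=0$, we obtain $I_\cR\leq Z(O)/t+o(1)$. If $Z(O)>0$, then $\sigma=1$ and $z(O)>0$, so $t<0$. Thus $I_\cR\leq o(1)$ again.

Letting $\delta\to0$ we find $\mathfrak m=0$, a contradiction. \qed

\subsection{Monotonicity of the normal}
\begin{prop}\label{convex}
The function $\theta$ is strictly increasing. Moreover, if $t>0$ and $G(t)\leq0$, then
\begin{equation}\label{cone}
w_y\leq tw_x\ \hbox{ in }\overline\Omega,\qquad w_y\leq\tilde tV'\ \hbox{ on }\cR .
\end{equation}
\end{prop}
\pf Suppose that $s_1<s_2$ and $\tan\theta(s_1)>t>\tan\theta(s_2)$. We may assume $t\neq0$ and $z(O)\neq0$. We exclude first all $t<0$, then all $t>0$. Let $N_1$ be the component of $\{z>0\}$ containing $X(s_1)$, and $N_2$ the component of $\{z<0\}$ containing $X(s_2)$. A simple path in $N_2$ between two points of $\partial E$ cuts off a bounded part of $E$. Any positive component that meets the boundary arc between these points is trapped in that part.

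\noindent{\bf Case 1.} {\it $N_2$ contains $O$ or $\tilde O$.} Then $N_1$ is bounded and misses the top. This contradicts Lemma \ref{nodal}.

\noindent{\bf Case 2.} {\it $N_2$ meets the top and $G(t)<0$.} Then $N_1$ is bounded, and $\tilde O\notin N_1$ by \eqref{end}. Lemma \ref{nodal} applies to $N_1$ again.

\noindent{\bf Case 3.} {\it Neither of the above.} Then $N_2$ satisfies (a) and (b), so $N_2\cap\Gamma$ is unbounded. If $z(X(s_3))>0$ for some $s_3>s_2$, the component of that point is trapped away from the top, which is impossible. So $\tan\theta\leq t$ for $s\geq s_2$. If $t<0$, this gives $\varphi(-\infty)=-\infty$, against $x_*>-\infty$. If $t>0$, then $\theta(s_1)>0$, so $\theta\geq0$ for $s\geq s_1$, the negative values of $t$ being already excluded. Thus $N_2$ satisfies (c), a contradiction.

So $\theta$ is nondecreasing. If $\tan\theta$ had a constant value $t$ on an arc, $w_y-tw_x$ would have zero Cauchy data there, by \eqref{zG}, and would vanish identically. Then $\theta$ would be constant on $\Gamma$, which (W3) and $x_*>-\infty$ forbid.

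Finally let $t>0$ and $G(t)\leq0$. A positive component meeting $\Omega$ would satisfy (a), (b) and (c). So $z\leq0$ in $\overline\Omega$, which is all of \eqref{cone} if $h=0$. If $h=1$, \eqref{r2} gives $t\tilde z_x+(1+t\tilde t/A)\tilde z\leq0$ with $\tilde z(-\infty)=0$. Hence $\tilde z\leq0$. \qed

\section{The tail at infinity}
\subsection{The asymptotic direction}
By Proposition \ref{convex} and $x_*>-\infty$, $\theta$ increases to a limit $\theta_\infty\in[0,\pi/2)$. Fix $\eta=\xi(t)$, with $t>\tan\theta_\infty$ and $G(t)<0$. Then $\frac d{ds}\eta\cdot X(s)=|\eta|\sin(\theta-\theta_t)$ is bounded above by a negative constant. Let $\xi^s=\xi(\tan\theta(s))$, a positive multiple of $\nu(s)$. By convexity, $\xi^s\cdot(X-X(s))\geq0$ on $\Gamma$. Lemma \ref{decay} and the maximum principle give, with $C$ independent of $s$,
\begin{equation}\label{tang}
w(X)\leq e^{\xi^s\cdot(X-X(s))}+Ce^{\eta\cdot X}\quad\hbox{in }\Omega .
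\end{equation}
Set $\xi^\infty=\xi(\tan\theta_\infty)$. Any limit $w_\infty$ of $w(X(s)+\cdot)$ as $s\to+\infty$ equals $1$ on $\{\xi^\infty\cdot X\geq0\}$. In the other half plane it satisfies $\cL w_\infty=0$ and $0\leq w_\infty\leq e^{\xi^\infty\cdot X}$. By the maximum principle in wide strips, $w_\infty=\min(1,e^{\xi^\infty\cdot X})$. As $\theta$ converges, $\cL w_\infty$ is the length measure on the boundary line. Therefore $1=|\xi^\infty|=k\cos\theta_\infty$. This proves
$$
c\geq d,\qquad\theta_\infty=\frac\pi2-\alpha,\qquad\varphi'(-\infty)=-\cot\alpha .
$$

\subsection{There is no wave if $D\leq2d$}
Assume $D\leq2d$, that is, $A\leq2m$. Then $G(1)<0$. By Lemma \ref{decay} with $t$ slightly less than $1$, $\nabla w$, $V'$ and $V''$ are $O(e^{a'x})$ for some $a'>k/2$. So all the integrals below converge. In $\Omega$ we have
$$
\mathrm{div}\Bigl(e^{-kx}\bigl(w_x\nabla w-\tfrac12|\nabla w|^2e_1\bigr)\Bigr)=\frac k2e^{-kx}|\nabla w|^2 .
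$$
Integrating over $\Omega_L=\Omega\cap\{y>-L\}$,
$$
\frac k2\int_{\Omega_L}e^{-kx}|\nabla w|^2=\frac12\int_{-L}^0e^{-k\varphi}dy+\int_\cR e^{-kx}w_xw_y-\int_{\Omega\cap\{y=-L\}}e^{-kx}w_xw_y .
$$
On each horizontal line $\int w_x\,dx=1$. So the Cauchy-Schwarz inequality and $k\geq1$ give $k\int e^{-kx}w_x^2\,dx\geq k^2e^{-k\varphi}\geq e^{-k\varphi}$. Also, $w_y(x,-L)\to0$ for $x\neq x_*$ as $L\to+\infty$. This follows from \eqref{tang} if $\alpha<\pi/2$, and from the convergence to $w_\infty$ if $\alpha=\pi/2$. By dominated convergence,
$$
\int_\cR e^{-kx}w_xw_y\geq\frac k2\int_\Omega e^{-kx}w_y^2>0 .
$$
On the other hand, $w_x=V'-hw_{xy}$ and $w_y=AV''-mkV'$ on $\cR$. Integrating by parts, the left side equals
$$
k\Bigl(\frac A2-m\Bigr)\int_\cR e^{-kx}V'^2-\frac{hk}2\int_\cR e^{-kx}w_y^2+\frac12\bigl(AV'(0)^2-hw_y(O)^2\bigr).
$$
The last term is $0$ if $h=0$, and $\frac12(A\varrho^2-1)\lambda^2<0$ if $h=1$. The sum is thus nonpositive, a contradiction.

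From now on $A>2m$, so $\xi_r=(a,\beta)$ is defined. By \eqref{cone}, $\cot\alpha\leq t_r=\cot\gamma$. Hence
\begin{equation}\label{ga}
\gamma\leq\alpha,\qquad\xi_r=k\sin\gamma\,(\sin\gamma,\cos\gamma),\qquad ka=|\xi_r|^2\leq1 .
\end{equation}

\section{Bounds on the velocity}
\subsection{Estimates on the road}
\begin{lm}\label{road}
On $\cR$ we have $V'\leq aV$, $w_y\leq\beta w$ and $V\leq(1+h\beta)w$. In $H$ we have $w_x\leq1$ and
\begin{equation}\label{amb}
1-w(x,y)\leq1-V(x)+h\beta+\beta|y| .
\end{equation}
If $h=0$, then $w_y\geq-1$ in $H$, and on $\cR$ we have $AV'^2\leq2(1-V)\leq x^2/A$. If $h=1$, then $AV'^2\leq(1-V)^2$.
\end{lm}
\pf By \eqref{cone}, $AV''\leq(mk+\tilde t_r)V'=AaV'$, so $V'\leq aV$. Then $w_y\leq\tilde t_raV=\beta V/(1+h\beta)$, and $V=w+hw_y$ gives the next two inequalities. We have $w_x+hw_{xy}=V'\leq1$ on $\cR$ and $w_x\leq1$ on $\Gamma$, so $w_x\leq1$. By \eqref{cone} again,
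$$
w(x,y)\geq w(x+t_ry,0)\geq V(x+t_ry)-h\beta\geq V(x)-at_r|y|-h\beta,
$$
which is \eqref{amb}.

If $h=0$, then $w_y+Aw_{yy}=(A-m)kw_x\geq0$ on $\cR$, so $w_y\geq-1$ by the maximum principle. Thus $AV''\geq-1$. If $h=1$, we have $AV''\geq V-1$ on $\RR$. The last assertions follow by integrating these inequalities, and their products with $V'$, from the right. \qed

\subsection{Upper bound}
Set
$$
\delta=1-V(x_*),\qquad M=(A-m)k^2-\frac\beta{1+h\beta},\qquad\epsilon=\frac{1+\beta}M .
$$
By \eqref{disp}, $M\geq(A-m)k(k-a)>0$.
\begin{lm}\label{upper}
We have $w=O(e^{ax})$ as $x\to-\infty$, uniformly in $y$. Moreover
\begin{equation}\label{up}
V'(x_*)\geq a(1-\delta)-k\epsilon,\qquad\hbox{and, if }k>1,\quad\delta\leq\frac1k+\epsilon .
\end{equation}
\end{lm}
\pf Translate so that $x_*=0$. Let $B=(1-\delta+\epsilon)/(1+h\beta)$. Let $T(y)=\min(1,1-\delta+|y|)$ if $h=0$, and $T=1$ if $h=1$. In $\{x\leq0\}$ consider
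$$
\bar w=Be^{ax+\beta y}+(T(y)-Be^{\beta y})e^{kx},\qquad\bar V=(1-\delta+\epsilon)e^{ax}-\epsilon e^{kx}.
$$
The function $T-Be^{\beta y}$ is concave, so $\cL\bar w\geq0$. On the road, $\bar w+h\bar w_y-\bar V=h\delta e^{kx}$. The road operator takes the value $(M\epsilon-1-\beta(1-\delta))e^{kx}$ if $h=0$, and at least $(M\epsilon-1)e^{kx}$ if $h=1$. Both are nonnegative. At $x=0$ we have $\bar V=V$ and, by Lemma \ref{road}, $\bar w=T\geq w$. So $(w,V)\leq(\bar w,\bar V)$. This gives the decay of $w$, and $V'(0)\geq\bar V'(0)$.

If $k>1$, $\Gamma$ has a leftmost point $(0,y_*)$. There $w=\bar w=1$, so
$$
1=w_x\geq\bar w_x=k-(k-a)Be^{\beta y_*}\geq k(1-B)\geq k(\delta-\epsilon).
$$
This is the second inequality in \eqref{up}. \qed

\subsection{Lower bound}
For $R>0$, let $k_R=k+1/R$ and $F(r)=(1-e^{-k_Rr})/k_R$.
\begin{lm}\label{lower}
Let $x_1<0$ satisfy
\begin{equation}\label{hyp}
1-V(x_1)+2aR+h\beta+4\beta R<F(R).
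\end{equation}
Then $\displaystyle|x_1|\leq2R-\int_{x_1}^0w_y(x,0)\,dx$.
\end{lm}
\pf By \eqref{amb}, $1-w\leq F(R)$ in $\{x\geq x_1-2R,\ y\geq-4R\}$, and this remains true if $F$ is multiplied by some $\varsigma<1$, with strict inequality. In the disc of radius $2R$ centred at $X_0=(x_0,-2R)$, let $\bar u=\varsigma F((|X-X_0|-R)^+)$. In the annulus where $\bar u>0$ we have $\cL\bar u\geq\varsigma F'(k_R-1/|X-X_0|-k)>0$. On the inner circle, $|\nabla\bar u|=\varsigma<1$.

For large $x_0$, $1-w$ vanishes in the disc. As $x_0$ decreases to $x_1$, $1-w$ cannot touch $\bar u$ from below at a point of $\overline\Omega$. Indeed, the three properties above exclude the outer circle, the annulus and the inner circle. So $w(x_1,-R)=1$, that is, $\varphi(-R)\leq x_1$.

Now integrate $\cL w=0$ over $\Omega\cap\{x>x_1,\ y>-R\}$. The part of $\Gamma$ involved has length at least $|x_1|$. This length equals
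$$
-\int_{x_1}^0w_y(x,0)\,dx+\int_{-R}^0\bigl(w_x+k(1-w)\bigr)(x_1,y)\,dy ,
$$
and the last integral is at most $2R$, because $w_x\leq1$ and $kF<1$. \qed

\pf[ of Theorem \ref{tC}] Here $m$ is fixed, $A\to+\infty$ and $k\geq1$. From \eqref{disp} and \eqref{ga} we get $Aa^2\leq m+1$. So $a\to0$ and $\epsilon=O(1/(Ak^2))$. From $G(t_r)=0$ we get $A\leq(1+t_r^2)(m+t_r)$, so $t_r=\beta/a\to+\infty$.

We claim that $\beta\to0$. Along a sequence where $k$ is bounded, this follows from $\beta^2\leq ka$. Along a sequence where $k\to+\infty$, \eqref{up} and Lemma \ref{road} give $\delta\to0$, then $\sqrt Aa\to0$, and we conclude by \eqref{disp}. Now \eqref{disp} yields
\begin{equation}\label{eq}
ka\sim\beta^2,\qquad Aa^2\sim\beta,\qquad Aa\sim t_r\to+\infty,\qquad A\sim k^2\beta^{-3}.
\end{equation}
Fix $\ell>0$ and take $R=\ell/k$. Then $kF(R)=F_\ell:=\frac\ell{\ell+1}(1-e^{-\ell-1})$, which tends to $1$ as $\ell\to+\infty$.

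\noindent{\bf One species.} Under \eqref{hyp}, the road equation gives
$$
-\int_{x_1}^0w_y\,dx=AV'(x_1)+mk(1-V(x_1))\leq Aa+m .
$$
By Lemma \ref{lower}, \eqref{hyp} must therefore fail for $x_1=-(Aa+m+3R)\sim-Aa$. Since $1-V(x_1)\leq x_1^2/(2A)\sim\beta/2$, we obtain $F_\ell\leq(1+o(1))k\beta/2+o(1)$. Hence $\liminf k\beta\geq2$, and $k\to+\infty$. Conversely, $k\epsilon=o(a)$, so \eqref{up} and Lemma \ref{road} give
$$
\beta\sim Aa^2\leq(1+o(1))AV'(x_*)^2\leq(2+o(1))/k .
$$
Thus $k\beta\to2$, and \eqref{eq} gives $k^5\sim8A$.

\noindent{\bf Two species.} We have $\varrho\lambda=V'(0)\leq a$ and $1/\varrho\leq\sqrt A+mk$. So $\lambda\leq(1+o(1))\sqrt\beta$. Take $x_1=-4R$. On $(x_1,0)$ we have $-w_y\leq1-V\leq\lambda+4aR=o(1)$, so the conclusion of Lemma \ref{lower} is false for large $A$. Then \eqref{hyp} fails, which gives $F_\ell\leq k\lambda+k\beta+o(1)$. Hence $\liminf k\sqrt\beta\geq1$, and $k\to+\infty$. Conversely,
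$$
\sqrt\beta\sim\sqrt Aa\leq(1+o(1))\sqrt AV'(x_*)\leq(1+o(1))/k .
$$
Thus $k^2\beta\to1$, and \eqref{eq} gives $k^8\sim A$.

In both models $\gamma\sim\beta/k=o(\alpha)$, and $\omega=\beta-a\cot\alpha\sim\beta$. \qed

\section{Exponential convergence}
\subsection{An auxiliary function}
The wave is now fixed, and $C,c_1$ denote positive constants that may depend on it. Set
$$
\xi=\xi^\infty=(\sin\alpha,\cos\alpha),\quad b=\cot\alpha,\quad\e(s)=\theta_\infty-\theta(s),\quad\zeta=w-\xi\cdot\nabla w .
$$
The function $\e$ is positive and decreases to $0$. We have $\cL\zeta=0$. By \eqref{hess} and $k\cos\theta=\cos\e+b\sin\e$,
\begin{equation}\label{zeta}
\zeta=1-\cos\e,\qquad-\partial_\nu\zeta=\cos\e\,(b\sin\e-\e')-\sin^2\e\qquad\hbox{on }\Gamma .
\end{equation}
So the Dirichlet datum of $\zeta$ is quadratic in $\e$, while its Neumann datum is of first order.

\begin{lm}\label{pos}
We have $\zeta>0$ in $\Omega$ and $\zeta\leq Ce^{ax}$ on $\cR$. If $\gamma<\alpha$, then $\zeta\geq c_1e^{ax}$ on $\cR$.
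\end{lm}
\pf The upper bound follows from Lemma \ref{upper} and local estimates. By Lemma \ref{road}, $w\geq c_1e^{ax}$ on $\cR$. By \eqref{ga}, $\xi\cdot\xi_r\leq1$, strictly if $\gamma<\alpha$. If $h=0$, Lemma \ref{road} gives $\zeta\geq(1-\xi\cdot\xi_r)w$ on $\cR$, and we conclude by the maximum principle.

Let $h=1$. The function $\phi=w_x-aw$ satisfies $\phi\leq1$, and $\phi+\phi_y=V'-aV\leq0$ on $\cR$. So $\phi\leq e^{k(x-x_*)}$ for $x\leq x_*$, and $\liminf_{x\to-\infty}\zeta/w\geq1-\xi\cdot\xi_r$ on $\cR$. It remains to show that $\zeta>0$ on $\cR$.

If not, since $\zeta(O)>0$, the minimum of $\zeta/w$ over $\cR$ is attained at some $X_0$, and is nonpositive. By the maximum principle it is also the minimum over $\overline\Omega$. Set $\Theta=\log w$, so that $\zeta/w=1-\xi\cdot\nabla\Theta$. At $X_0$ we have $\xi\cdot\nabla\Theta\geq1$ and $\partial_x(\xi\cdot\nabla\Theta)=0$. The Hopf lemma then gives
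\begin{equation}\label{hopf}
0<\partial_y(\xi\cdot\nabla\Theta)=k\Theta_{xy}+\cos\alpha\,\Delta\Theta,\qquad\Delta\Theta=k\Theta_x-|\nabla\Theta|^2 .
\end{equation}
As $\Theta_y\leq\beta$ and $\xi\cdot\xi_r\leq1$, we have $\Theta_x\geq a$. Differentiating $1+\Theta_y=V/w$ gives $\Theta_{xy}\leq(1+\Theta_y)(a-\Theta_x)\leq0$. If $\Theta_y<0$, then $\Theta_x\geq k$, so $\Delta\Theta\leq0$. If $\Theta_y\geq0$, then $|\nabla\Theta|^2\geq1\geq ka$ gives $\Delta\Theta\leq k(\Theta_x-a)\leq-k\Theta_{xy}$. Both cases contradict \eqref{hopf}. \qed

We now relate $\e$ to the interior values of $\zeta$. Let $\chi=\bigl((4-|X-X(s)-\xi|^2)^+\bigr)^p$. Fix $p$ so large that $\Delta\chi+k\chi_x>0$ wherever $\frac12\leq|X-X(s)-\xi|<2$. For large $s$, $\Gamma$ is almost straight near $X(s)$, so $\Delta\chi+k\chi_x\geq0$ in $\Omega$. Green's formula and \eqref{zeta} give
\begin{equation}\label{green}
\int_\Gamma\chi\cos\e\,(b\sin\e-\e')=\int_\Omega\zeta\,(\Delta\chi+k\chi_x)+O\Bigl(\sup_{\Gamma\cap\{\chi>0\}}\e^2\Bigr).
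\end{equation}
The integrand on the left is nonnegative. Let $Q(s)$ be the supremum of $\zeta$ over $\Omega\cap B_3(X(s))$. Keeping only the arc $[s,s+1]$, we find $\e(s)-\e(s+1)+b\e(s+1)\leq CQ(s)$. Hence
\begin{equation}\label{eup}
\e(s)\leq CQ(s)\ \hbox{ if }b>0,\qquad\e(s)\leq C\sum_{j\geq0}Q(s+j)\ \hbox{ in any case}.
\end{equation}
The left side of \eqref{green} is also at most $C\e(s-2)$. Therefore
\begin{equation}\label{elow}
\e(s-2)\geq c_1\inf\bigl\{\zeta(X):\ |X-X(s)+\xi/2|\leq1/8\bigr\}.
\end{equation}

\subsection{The exponent}
Take $\eta$ as in Section 4.1. For every $s_0$, the maximum principle gives $\zeta\leq Ce^{\eta\cdot(X-X(s_0))}+\e(s_0)^2$. With $s_0=3s/4$ we get $Q(s)\leq Ce^{-c_1s}+\e(3s/4)^2$. If $b=0$, then $\e$ is integrable, because $dx/ds=-\sin\e$ and $x\geq x_*$ on $\Gamma$. So \eqref{eup} yields, for large $s$,
$$
\e(s)\leq Ce^{-c_1s}+C\e(0.7s)J(s),\qquad J(s)=\left\{\begin{array}{ll}\e(0.7s)&\hbox{if }b>0,\\ \int_{0.7s}^\infty\e&\hbox{if }b=0.\end{array}\right.
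$$
Since $J\to0$, $\e$ decays faster than any power. Then $\e^{1/2}$ is integrable, so $J(s)\leq C\e(0.7s)^{1/2}$ and
$$
\e(s)\leq Ce^{-c_1s}+C\e(0.7s)^{3/2}.
$$
Choose successively $\delta_1$ small, $s_1$ large and $\kappa>0$ small, so that $\e\leq\delta_1e^{-\kappa s}$ on $[s_1,s_1/0.7]$. As $0.7\times\frac32>1$, this bound propagates to all $s\geq s_1$. So $\e$ decays exponentially. In particular $\xi\cdot X(s)$, whose derivative is $-\sin\e$, decreases to a finite limit $n_0<0$. The line $\{\xi\cdot X=n_0\}$ is the asymptote of $\Gamma$.

Set
$$
\gamma_*=\min(\gamma,\alpha/2),\qquad\kappa(\gamma')=k\sin\gamma'\sin(\alpha-\gamma'),\qquad\kappa_*=\kappa(\gamma_*).
$$
The function $\kappa$ increases on $(0,\gamma_*]$. For $\gamma'$ in this interval, the vector $\eta'=\xi(\cot\gamma')$ satisfies $\eta_1'\leq a$, and $e^{\eta'\cdot X(s)}\asymp e^{-\kappa(\gamma')s}$. If $\e^2\leq Ce^{-\kappa(\gamma')s}$, then $\zeta\leq Ce^{\eta'\cdot X}$ on $\partial\Omega$, hence in $\Omega$, and \eqref{eup} gives $\e\leq Ce^{-\kappa(\gamma')s}$. The exponent can thus be doubled until it reaches $\kappa_*$:
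\begin{equation}\label{expo}
\e(s)\leq Ce^{-\kappa_*s}.
\end{equation}

\subsection{The two-sided estimate}
Let $\Lambda(s)=s^{-q}e^{-\kappa_*s}$, with $q$ as in Theorem \ref{tB}. Choose an origin on the line $\{y=0\}$, and write $X=S(\cos\alpha,-\sin\alpha)+n\xi$. Then $kx=bS+n$. After division by $e^{kx/2}$, the equation $\cL\phi=0$ becomes $(-\Delta+k^2/4)\phi=0$. Its Poisson kernel in $\{n<0\}$ is
$$
\Pi(S,n)=\frac{k|n|}{2\pi r}K_1\Bigl(\frac{kr}2\Bigr),\qquad r=\sqrt{S^2+n^2},
$$
where $K_1$ is the modified Bessel function. For $n$ in a compact subset of $(-\infty,0)$, we have $\Pi\asymp S^{-3/2}e^{-kS/2}$ as $S\to+\infty$. Set $\vartheta=2\gamma-\alpha\in[-\pi/2,\pi/2]$ and $f(S)=e^{-\frac k2S\cos\vartheta}$. Then
$$
e^{\xi_r\cdot X}=e^{kx/2}f(S)e^{-\frac k2|n|\sin\vartheta},\qquad
\int_\RR\Pi(S-S',n)f(S')\,dS'=f(S)e^{-\frac k2|n||\sin\vartheta|}.
$$
Our barrier is
\begin{align*}
\zeta_0&=e^{\xi_r\cdot X}-e^{kx/2}\int_0^{\infty}\Pi(S-S',n)f(S')\,dS'\\
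&=e^{kx/2}\Bigl(2f(S)\sinh\bigl(\tfrac k2|n|(\sin\vartheta)^-\bigr)+\int_{-\infty}^0\Pi(S-S',n)f(S')\,dS'\Bigr).
\end{align*}
It satisfies $\cL\zeta_0=0$ and $0<\zeta_0\leq e^{\xi_r\cdot X}$ in $\{n<0\}$, and it vanishes on $\{n=0,\ S>0\}$. As $\Pi$ is even in $S$ and $f$ is nonincreasing, $\zeta_0\geq\frac12e^{\xi_r\cdot X}$ for $S\leq0$, and so on the road. Finally,
\begin{equation}\label{z0}
\zeta_0\asymp\Lambda(S)\quad\hbox{as }S\to+\infty,\hbox{ for $n$ in a compact subset of }(-\infty,0).
\end{equation}
Indeed, if $\vartheta<0$ the first term dominates, and $(k\cos\vartheta-b)/2=\kappa(\gamma)$. If $\vartheta\geq0$, we have $(k-b)/2=\kappa(\alpha/2)$, and $\zeta_0$ is of the order of
$$
e^{-\kappa(\alpha/2)S}\int_0^\infty(S+r)^{-3/2}e^{-\frac k2(1-\cos\vartheta)r}dr .
$$
This integral is of order $S^{-1/2}$ if $\vartheta=0$, and $S^{-3/2}$ if $\vartheta>0$.

\medskip
\pf[ of Theorem \ref{tB}] First put the origin of $(S,n)$ at $(1,0)$. On $\Gamma$, $n$ stays in a compact subset of $(-\infty,0)$ and $S=s+O(1)$. By \eqref{zeta}, \eqref{expo}, \eqref{z0} and Lemma \ref{pos}, we have $\zeta\leq C\zeta_0$ on $\partial\Omega$, hence in $\Omega$. Then \eqref{eup} gives $\e\leq C\Lambda$.

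Now put the origin at the point where the asymptote meets the road. By convexity, the sector $H\cap\{n<0\}$ lies in $\Omega$. If $\gamma<\alpha$, Lemma \ref{pos} and the maximum principle give $\zeta\geq c_1\zeta_0$ in this sector. If $\gamma=\alpha$, we work in the quadrant $\{S>0,\ n<0\}$, which lies in the sector, and replace $\zeta_0$ by
$$
e^{kx/2}\int_1^2\bigl(\Pi(S-S',n)-\Pi(S+S',n)\bigr)\,dS' .
$$
This bounded solution vanishes on the boundary of the quadrant, except on a compact segment of $\Omega$. It satisfies \eqref{z0} with $q=3/2$. In both cases \eqref{elow} gives $\e\geq c_1\Lambda$.

To conclude, $\varphi'+\cot\alpha=\tan\theta_\infty-\tan\theta\asymp\e$, and $y=-s/k+O(1)$ on $\Gamma$. The exponent in $y$ is therefore $\omega=k\kappa_*$. It equals $\beta-a\cot\alpha$ if $\gamma\leq\alpha/2$, and $1/(2+2\cos\alpha)$ if $\gamma\geq\alpha/2$. \qed

\section{Uniqueness}
This section completes the proof of Theorem \ref{tA}. Consider two waves with $k_1\geq k_2$. By Sections 4 and 6, $\varphi_1-\varphi_2$ has a limit at $-\infty$, which is finite if $k_1=k_2$ and $+\infty$ otherwise. Translate the first wave so that $\inf(\varphi_1-\varphi_2)=0$. Then $\Omega_2\subset\Omega_1$. By monotonicity in $x$, $(w_1,V_1)$ is a subsolution for the velocity $k_2$. So $w_1\leq w_2$ and $V_1\leq V_2$. If the infimum is attained at some $y<0$, the Hopf lemma gives $w_1=w_2$, and we are done. Assume that it is not. Then $w_1<w_2$ on $\overline{\Omega_2}\setminus\{O\}$, and two cases remain.

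\medskip
\noindent{\bf Case 1.} {\it Both free boundaries start from $O$.} If $h=1$, the strong maximum principle gives $V_1(0)<V_2(0)$, that is, $\lambda_1>\lambda_2$. By (W3), $\varphi_i'(0^-)=\lambda_i/\sqrt{1-\lambda_i^2}$. So $\varphi_1<\varphi_2$ just below $O$, a contradiction.

If $h=0$, let $u_i=1-w_i$ and $K=\overline{\Omega_2}\cap\{x\geq\inf\varphi_2-1,\ y\geq-1\}$. Choose $\varsigma<1$ such that $\varsigma>\max_Ku_2$, and $\varsigma u_1>u_2$ on the left and bottom sides of $K$. For large $\tau$ we have $\varsigma u_1(x-\tau,y)>u_2$ on $K$. Decrease $\tau$, and look for a first contact with $\tau>0$. It is not on those two sides, by monotonicity. It is not at $O$, where $u_1(-\tau,0)>0$. It is not on $\Gamma_2$, because $\varsigma<1$. It is not inside $K$ or on $\cR$, by the strong maximum principle and the Hopf lemma. So $\varsigma u_1\geq u_2$ on $K$. But (W3) and the road equation give $u_i(x,0)\sim x^2/(2A)$ as $x\to0^-$, a contradiction.

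\medskip
\noindent{\bf Case 2.} {\it $k_1=k_2$ and the asymptotes coincide.} Use the coordinates $(S,n)$ attached to the asymptote. For large $S$, $\Gamma_i$ is a graph $n=g_i(S)$, with $g_i$ convex and decreasing to $0$, and $g=g_1-g_2>0$. Letting $s\to+\infty$ in \eqref{tang} gives $w_i\leq e^n+Ce^{\eta\cdot X}$. So
$$
I(S)=\int_{-\infty}^1(w_2-w_1)\,dn
$$
is finite, positive, and tends to $0$. Set $l(r)=\sqrt{1+r^2}$. Since $\cL w_i$ is the length measure on $\Gamma_i$, we have $-I''+bI'=l(g_2')-l(g_1')$. Integrate this, then use the convexity of $l$ and of $g_1$:
$$
bI(S)-I'(S)=\int_S^\infty\bigl(l(g_1')-l(g_2')\bigr)\leq\int_S^\infty l'(g_1')\,g'\leq|g_1'(S)|\,g(S).
$$
The translates of $w_i$ along $\Gamma_i$ converge to a plane wave. By \cite[Theorem 1.1]{DS}, $\Gamma_i$ and $w_i$ are thus uniformly $C^{1,\alpha}$ for large $S$. It follows that $w_2-w_1\geq g/2$ on $\Gamma_2$, and that the Poisson kernel of $\Omega_2$ is bounded below at unit scale. Hence $I(S)\geq c_1\int_S^{S+1}g$. For large $S$ we obtain
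$$
I(S)\leq\int_S^\infty|g_1'|\,g\leq C\sum_{j\geq0}|g_1'(S+j)|\,I(S+j)\leq\frac12\sup_{[S,+\infty)}I .
$$
So $I$ vanishes for large $S$, a contradiction. \qed

\end{document}
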